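\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\reg}{U_2^{\mathrm{reg}}}

\begin{document}

\title{The motion of a small rigid body in a planar viscous fluid:\\ optimal rates and the expansion of its trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
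A rigid body of size $r$, of arbitrary shape and free to rotate, is carried by a viscous incompressible fluid that fills the plane. We determine how far its path departs from that of a fluid particle. If the undisturbed flow starts from a velocity in $H^s$, $0\le s\le2$, of any size, we find the position of the body up to an error $r^{1+s-\varepsilon}$ and, for $s>0$, its orientation up to an error $r^{s-\varepsilon}$. The exponents $1+s$ and $s$ are optimal. For $s>1$ the position has an expansion with terms of order $r$, $r^2\log(1/r)$ and $r^2$, all of which we identify. For a disc with the density of the fluid only the last term survives. It is driven by Fax\'en's correction and by the disturbance that the disc has itself created at earlier times.
\end{abstract}

\section{Introduction}

A particle that is added to a flow in order to make the flow visible has a size, and so it does not move exactly as the fluid would have moved in its absence. In this paper we ask how large the discrepancy is and what its leading terms are. We answer both questions for one rigid body in $\R^2$.

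The fluid has density $1$ and viscosity $\nu$. The shape of the body is a nonempty connected open subset $S$ of the unit disc. It carries a measurable density $\rho_S$, bounded above and away from zero, with total mass $m$ and centre of mass at the origin. At time $t$ the body occupies $S(t)=h(t)+rR_{\theta(t)}S$, where $R_\theta$ is the rotation through the angle $\theta$. When $\partial S$ is smooth, the equations of motion are
\begin{align}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad\nabla\cdot u=0,&\qquad x\notin\overline{S(t)},\label{sys1}\\
u=\dot h+\dot\theta\,(x-h)^\perp,&\qquad x\in\overline{S(t)},\label{sys2}\\
mr^2\ddot h=-\int_{\partial S(t)}\mathbb T\mathbf n,\qquad J\ddot\theta=-\int_{\partial S(t)}(x-h)^\perp\cdot\mathbb T\mathbf n,&\label{sys3}\\
u(0)=u_0,\qquad h(0)=0,\qquad\theta(0)=0.&\label{sys4}
\end{align}
Here $J=r^4\int_S\rho_S|y|^2$, the normal $\mathbf n$ points into the body, and $\mathbb T=2\nu D(u)-p\,\mathrm{Id}$, with $D(u)$ the symmetric part of $\nabla u$. We compare this system with a solution $U$ of the Navier--Stokes equations in the whole plane, and with the trajectory $X$ of the fluid particle that starts at the origin.

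Global solutions for fixed $r$ were obtained by Takahashi \& Tucsnak (2004) for a disc and by Cumsille \& Takahashi (2008) for other shapes. The limit $r\to0$ was studied for a fixed obstacle by Iftimie, Lopes Filho \& Nussenzveig Lopes (2006). Dashti \& Robinson (2011) considered a moving disc of density $1$ that is kept from rotating by an external torque. Their theorem states that $u\to U$ and $h\to X$ if the initial data are bounded in $H^1$ and converge weakly. They left the freely rotating disc as an open problem. Silvestre \& Takahashi (2014) considered a ball in $\R^3$.

Lacave \& Takahashi (2017) pointed out that the uniform elliptic estimates used in the last two papers fail, and proved that $u\to U$ for a free disc and small data in $L^2$. The convergence of the velocity field was later shown for dense bodies of any shape by He \& Iftimie (2019), and for many bodies by Feireisl, Roy \& Zarnescu (2023). The work closest to ours is that of Bravin \& Ne\v casov\'a (2022). In the plane they assume that $U(0)\in H^k$ with $k>2$ and that the data converge at an algebraic rate, and they use a relative energy inequality to prove that $\dot h\to\dot X$ in $L^2(0,T)$. They do not identify the order of $h-X$ or the rotation of the body.

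We also note the classical predictions of fluid mechanics. The motion of a body in a linear Stokes flow was computed by Jeffery (1922) and Bretherton (1962), and the effects of flow curvature and of inertia on a sphere by Fax\'en (1922) and Maxey \& Riley (1983). Junk \& Illner (2007) derived Jeffery's equation and the equations of the next order, for general shapes, by asymptotic analysis of the coupled system.

Here we take $U(0)\in H^s$ with $0\le s\le2$ and show in Theorem \ref{thm:main} that
\begin{equation}\label{intro}
\begin{aligned}
h&=X+rY+r^2\log(1/r)\,Z_1+r^2Z_2+O(r^{1+s-\varepsilon}),\\
\theta&=\Theta+r\Theta_1+O(r^{s-\varepsilon}).
\end{aligned}
\end{equation}
The term $Y$ and the second line are present when $s>0$, and $Z_1$, $Z_2$, $\Theta_1$ when $s>1$. The coefficients solve equations that do not contain $r$, and the exponents in the remainders are optimal for every $s$. In particular, if a free homogeneous disc and the pure fluid start from the same velocity field, bounded in $H^1$, then $|h-X|$ is at most $r^2$ times a power of $\log(1/r)$.

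The proof uses no elliptic regularity near the body. We start from a relative energy inequality, as Bravin and Ne\v casov\'a do, but we correct $U$ by the Stokes disturbance of the body, truncated at the diffusion length. This gives an error $r^s$. We gain one more power of $r$ by duality and a weight in time, a device borrowed from the analysis of Galerkin methods with rough data (Luskin \& Rannacher 1982). The terms of order $r^2$ are then found by a time-dependent form of Lorentz's reciprocal theorem.

In Section \ref{sec:prelim} we define solutions and collect estimates for the fluid alone. In Section \ref{sec:W} we study the Stokes disturbance, and in Section \ref{sec:bounds} we bound the error of the corrected field. The main theorem is proved in Section \ref{sec:main}, and the optimality of its exponents in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

We fix $T>0$ and write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $L^qL^p$ for $L^q(0,T;L^p(\R^2))$, and so on. We use $y^\perp=(-y_2,y_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $(\nabla v)_{ik}=\partial_kv_i$. The Leray projection is $\OP$, and $B_\varrho=B(0,\varrho)$. We fix a smooth radial function $\chi$, equal to $1$ on $B_1$ and supported in $B_2$. A field $v$ is \emph{rigid} in a set if $D(v)=0$ there.

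Let $\rho(x,t)$ be the density of the body in $S(t)$ and $1$ elsewhere, and let $D_t=\partial_t+u\cdot\nabla$. A \emph{test function} is a divergence-free $\varphi\in L^\infty H^1\cap H^1L^2$ that is rigid in $S(t)$ for almost every $t$. We call $(u,h,\theta)$ a \emph{solution} if $h$ and $\theta$ are Lipschitz, $u\in C([0,T];L^2)\cap L^2H^1$ is divergence-free, \eqref{sys2} holds in $S(t)$, \eqref{sys4} holds, and
\begin{equation}\label{weak}
\frac{\ud}{\ud t}\int\rho u\cdot\varphi=\int\rho u\cdot D_t\varphi-\nu\int\nabla u:\nabla\varphi,\qquad
\frac12\frac{\ud}{\ud t}\int\rho|u|^2+\nu\|\nabla u\|_2^2\le0
\end{equation}
in the sense of distributions on $(0,T)$, for every test function $\varphi$. This is the usual weak form, since $2\int D(u):D(\varphi)=\int\nabla u:\nabla\varphi$, and it requires no regularity of $\partial S$. As $\rho$ is transported by $u$, we may differentiate integrals by the rule $\frac{\ud}{\ud t}\int\rho f=\int\rho D_tf$.

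Our estimates apply to every solution. For existence we recall the following.

\begin{theorem}[Takahashi \& Tucsnak 2004; Cumsille \& Takahashi 2008]
Let $u_0\in L^2(\R^2)$ be divergence-free and rigid in $rS$. If the body is a homogeneous disc, then there is a unique global solution. If the body is smooth and homogeneous and $u_0\in H^1(\R^2)$, then there is a unique global strong solution, which is a solution in the above sense.
\end{theorem}

(For the energy equality in the first case see also Lacave \& Takahashi 2017.)

Let $U$ be the Leray solution of the Navier--Stokes equations in $\R^2$ with divergence-free initial value $U_0$. Our only hypothesis on the data is that, for some $s\in[0,2]$ and $K>0$,
\begin{equation}\label{H}
\|U_0\|_{H^s}\le K,\qquad\|u_0-U_0\|_2+r^{-1}\|u_0-U_0\|_{H^{-1}}\le Kr^s.\tag{H$_s$}
\end{equation}
The field $U_0$ may depend on $r$, and the choice $U_0=u_0$ is allowed. The range of $s$ ends at $2$ for a simple reason. If $U_0$ is a fixed smooth field with $D(U_0)(0)\ne0$, then every field that is rigid in $rS$ differs from it by at least $cr^2$ in $L^2$. Since (H$_s$) implies (H$_{s'}$) for $s'<s$, and our result for $s>1$ allows an arbitrarily small loss in the exponent, \emph{we assume $s<2$ in the proofs of the upper bounds}.

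Constants $C$ depend only on $\nu$, $S$, $\rho_S$, $s$, $K$, $T$ and any exponents fixed in the argument. We take $r$ small in terms of these and write
$$
\Lambda=\log(1/r),\qquad f\lesssim g\ \text{ or }\ f=O(g)\quad\text{if}\quad|f|\le C\Lambda^Cg.
$$
H\"older's inequality and the bound $\|f\|_p\le C\sqrt p\,\|f\|_{H^1}$, with $p=\Lambda$, give
\begin{equation}\label{local}
\|f\|_{L^q(B(x,\delta))}\le C\Lambda^{1/2}\delta^{2/q}\|f\|_{H^1},\qquad q=2,4,\quad\delta\ge r.
\end{equation}
If $f=\ell+\omega(x-h)^\perp$ in $S(t)$, then by scaling
\begin{equation}\label{rigid}
|\ell|+r|\omega|\le Cr^{-1}\|f\|_{L^2(S(t))}\le C\Lambda^{1/2}\|f\|_{H^1}.
\end{equation}

The next two lemmas are standard (for the bound in $L^2L^\infty$ compare Chemin \& Gallagher 2006). We include the arguments because the uniformity of the constants matters.

\begin{lemma}\label{lem:NS}
For $0<t\le T$,
\begin{gather}
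\int_0^T\big(\|U\|_\infty^2+\|\nabla U\|_2^2+t\|\nabla U\|_\infty^2\big)\,\ud t\le C,\label{NS1}\\
\|U\|_{H^\sigma}\le Ct^{(s-\sigma)/2}\quad(\sigma\ge s),\qquad\|\partial_tU\|_{H^{\sigma-2}}\le C\|U\|_{H^\sigma}\quad(\sigma\ge1),\label{NS2}\\
\|\partial_t^kU\|_{C^\beta}\le Ct^{(s-1-2k-\beta)/2}\qquad(k=0,1,2,\ \beta\ge0,\ 2k+\beta>s-1).\label{NS3}
\end{gather}
\end{lemma}

\begin{proof}
The solution is smooth for $t>0$. The embedding $L^2\subset\dot B^{-1}_{\infty,2}$ says that $\|\ee^{t\Delta}f\|_{L^2(0,\infty;L^\infty)}\le C\|f\|_2$ (Bahouri, Chemin \& Danchin 2011, Chapter 2). By Duhamel's formula, on any time interval $I$,
$$
\|U\|_{L^2(I;L^\infty)}\le CK+C\|U\|_{L^2(I;L^\infty)}\|\nabla U\|_{L^2(I;L^2)}.
$$
By the energy equality, $(0,T)$ splits into a bounded number of intervals on which the last term can be absorbed. This bounds $U$ in $L^2L^\infty$.

The product estimate $\|U\otimes U\|_{H^\sigma}\le C\|U\|_\infty\|U\|_{H^\sigma}$, $\sigma\ge0$, gives
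$$
\frac{\ud}{\ud t}\|U\|_{H^\sigma}^2+\nu\|U\|_{H^{\sigma+1}}^2\le C(1+\|U\|_\infty^2)\|U\|_{H^\sigma}^2.
$$
We take $\sigma=s+k$ and multiply by $t^k$. Induction on $k$ bounds $t^{k/2}U$ in $L^\infty H^{s+k}\cap L^2H^{s+k+1}$, and the first part of \eqref{NS2} follows by interpolation. The case $s=0$ and the inequality $\|\nabla U\|_\infty^2\le C\|U\|_{H^1}\|U\|_{H^3}$ complete \eqref{NS1}.

The second part of \eqref{NS2} follows from the equation and $\|U\otimes U\|_{H^{\sigma-1}}\le C\|U\|_2\|U\|_{H^\sigma}$. Differentiating the equation in time, and using the case $s=0$ for the undifferentiated factor $U$, gives $\|\partial_t^2U\|_{H^{\sigma-4}}\le Ct^{(s-\sigma)/2}$ for $\sigma\ge4$. Finally \eqref{NS3} follows by interpolating between Sobolev norms of orders below and above $1+\beta$.
\end{proof}

Let $V$ be $U$ or a translate of $U$ forward in time by at most $1$, and let $t_1\le T$. We shall use the adjoint problem
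\begin{equation}\label{adj}
-\partial_t\varphi-\nu\Delta\varphi-(V\cdot\nabla)\varphi+(\nabla V)^T\varphi+\nabla\pi=f,\qquad\nabla\cdot\varphi=0,\qquad\varphi(t_1)=0.
\end{equation}

\begin{lemma}\label{lem:adj}
The solution of \eqref{adj} on $(0,t_1)$ satisfies
$$
\|\varphi\|_{L^\infty H^1}+\|\varphi\|_{L^2H^2}+\|\partial_t\varphi\|_{L^2L^2}\le C\|f\|_{L^2L^2},\qquad\|\varphi\|_{L^\infty H^1}\le C\|f\|_{L^1H^1}.
$$
If $s>1$, then $\|\partial_t\varphi\|_{L^qL^p}+\|\varphi\|_{L^qW^{2,p}}\le C\|f\|_{L^qL^p}$ for $1<p,q<\infty$. If moreover $p>4$ and $1/q=1-2/p$, then $\|\varphi\|_{L^\infty L^\infty}+\|\nabla\varphi\|_{L^2L^\infty}$ has the same bound.
\end{lemma}

\begin{proof}
Up to a gradient, the terms containing $V$ add up to $-2D(\varphi)V$. The first two bounds follow by testing with $\varphi-\Delta\varphi$ and using \eqref{NS1}. If $s>1$ then $V$ is bounded, so these terms are a lower order perturbation, and the third bound is the maximal $L^qL^p$ regularity of the Stokes system (Giga \& Sohr 1991). The last follows from Duhamel's formula and Young's inequality in time, because $\ee^{t\Delta}$ and $\nabla\ee^{t\Delta}$ map $L^p$ to $L^\infty$ with norms $Ct^{-1/p}$ and $Ct^{-1/2-1/p}$.
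\end{proof}

\section{Properties of the Stokes disturbance $\cW$}\label{sec:W}

We write $R=R_{\theta(t)}$, and pass to the frame of the body by setting
$$
\hat f(y,t)=R^Tf(h(t)+rRy,t).
$$
This change of variables preserves $\|\nabla f\|_2$.

A crude way of making a field rigid is to truncate its stream function, as in Iftimie et al (2006). Let $v=\nabla^\perp\psi$ in $B_2$, and let $\psi_*$ be the affine function for which $\psi-\psi_*$ and its gradient have mean zero on $B_2$. We put $\cT v=\nabla^\perp(\chi(\psi-\psi_*))$. In $B_1$ the field $v-\cT v$ is constant, and equal to the mean of $v$ over $B_2$.

For a divergence-free $\varphi(x,t)$ we define $\eta$ and $\varphi^\sharp$ by
$$
\hat\eta=\cT\hat\varphi,\qquad\varphi^\sharp=\varphi-\eta.
$$
The field $\eta$ is supported in $B^\circ=B(h,2r)$, and it does not depend on $\theta$ because $\chi$ is radial. By Poincar\'e's inequality,
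\begin{equation}\label{eta}
r^{-1}\|\eta\|_2+\|\nabla\eta\|_2\le C\|\nabla\varphi\|_{L^2(B^\circ)},\qquad
\|\partial_t\eta\|_2\le C\|\partial_t\varphi\|_{L^2(B^\circ)}+C|\dot h|\,\|\nabla\varphi\|_{L^2(B^\circ)}.
\end{equation}
We note that for any $U_0\in H^s$ the field $u_0=U_0^\sharp$ satisfies \eqref{H} for some $K$, provided $\nabla U_0$ is bounded if $s=2$. Indeed, $U_0$ differs from its mean by at most $Cr^s$ in $L^2(B_{2r})$.

For the accurate correction, let $\cD$ be the Hilbert space of divergence-free fields with gradient in $L^2(\R^2)$, taken modulo constants, with norm $\|\nabla v\|_2$. Let $\cD_S$ be the closed subspace of fields that are rigid in $S$, and $\Pi$ the orthogonal projection onto it. For a divergence-free $v\in H^1(B_2)$ we define
$$
\cW[v]=-(\mathrm{Id}-\Pi)\cT v.
$$
This is the unique element of $\cD_S^\perp$ for which $v+\cW[v]$ is rigid in $S$, and $\|\nabla\cW[v]\|_2\le C\|\nabla v\|_{L^2(B_2)}$. The next lemma fixes the additive constant.

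\begin{lemma}\label{lem:decay}
Let $L\ge1$, and let $\zeta\in\cD$ be orthogonal to all divergence-free fields in $C_c^\infty(\{|y|>L\})$. Then $\zeta$ has a representative $\nabla^\perp\Psi$ that vanishes at infinity and has mean zero on every circle $|y|=\varrho\ge L$. Here $\Psi$ depends linearly on $\zeta$, and for some $c\in\R$,
$$
|c|+\|\Psi\|_{H^2(B_{2L})}+\sup_{|y|\ge2L}|y|^k\,\big|\nabla^k(\Psi-c\log|y|)\big|\le C_{k,L}\|\nabla\zeta\|_2,\qquad k\ge0.
$$
For $\zeta=\cW[v]$ this holds with $L=1$ and $c=0$.
\end{lemma}

\begin{proof}
A stream function of $\zeta$ is biharmonic in $|y|>L$ and has its Hessian in $L^2$. We expand it in a Fourier series in the polar angle $\vartheta$. The condition on the Hessian excludes the modes $|y|\log|y|\,\ee^{\pm i\vartheta}$ and all modes of quadratic or faster growth. After subtracting an affine function we are left with
$$
\Psi=c\log|y|+\sum_{|k|\ge1}c_k|y|^{-|k|}\ee^{ik\vartheta}+\sum_{|k|\ge2}d_k|y|^{2-|k|}\ee^{ik\vartheta}.
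$$
No nonzero affine function has this form, so Poincar\'e's inequality gives the bound in $H^2(B_{2L})$. This bounds the coefficients, and summing the series gives the estimates in $|y|\ge2L$. Only the modes $k=\pm1$ can contribute to the mean of $\nabla\Psi$ on a circle, and $\nabla(y_i/|y|^2)$ has mean zero.

Finally, $\cW[v]$ is orthogonal to $\nabla^\perp(\chi|y|^2/2)\in\cD_S$. The angular mean of $\Delta\Psi$ vanishes in $|y|>1$, so
$$
0=\int\Delta\Psi\,\Delta(\chi|y|^2/2)=2\int_{B_1}\Delta\Psi=4\pi c.\qedhere
$$
\end{proof}

We always use these representatives. We can now define the quantities through which the body enters the expansion. First, $\ell[v]\in\R^2$ and $\omega[v]\in\R$ are given by
$$
v+\cW[v]=\ell[v]+\omega[v]\,y^\perp\quad\text{in }S.
$$
They are linear in $v$ and bounded by $C\|v\|_{H^1(B_2)}$. For trace-free matrices $A$, $A'$ we write $A_\theta=R_\theta^TAR_\theta$ and set
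$$
b(\theta,A)=R_\theta\,\ell[A_\theta y],\qquad j(\theta,A)=\omega[A_\theta y],\qquad
\Sigma(\theta,A):A'=\nu\int\nabla\cW[A_\theta y]:\nabla\cW[A'_\theta y],
$$
with $\Sigma(\theta,A)$ trace-free. These are the drift, the angular velocity and the stresslet of the body in the linear flow $Ax$. They are linear in $A$ and are trigonometric polynomials in $\theta$.

Next, for $L\ge1$ we consider the three bounded linear functionals on $\cD_S$ given by
\begin{equation}\label{Li}
(\cL_1(v),\cL_2(v))=\ell[v]-\fint_{|y|=L}v,\qquad\cL_3(v)=\omega[v].
\end{equation}
Lemma \ref{lem:decay} applies to their Riesz representatives $\zeta_i\in\cD_S$. We put
$$
n_i=\nu^{-1}\int_S(1-\rho_S)\zeta_i,
$$
let $N_L$ be the matrix with rows $n_1$, $n_2$, and write $N=N_1$ and $n=n_3$.

We shall use the following formula several times. If $k$ is a radial function, $\bar k(y)$ is its mean over $B_{|y|}$ and $\xi\in\R^2$, then $\nabla\Delta^{-1}k=\bar k\,y/2$, and so
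\begin{equation}\label{radial}
\OP(k\xi)=\Big(k-\frac{\bar k}2\Big)\xi-(k-\bar k)\frac{(\xi\cdot y)y}{|y|^2}.
\end{equation}
In particular $\OP(k\xi)=k\xi/2$ in any disc $B_\varrho$ on which $k$ is constant. With $k=(2\pi)^{-1}\log_+(L/\max(|y|,1))$ this field represents the functional $\xi\cdot(\fint_{|y|=1}v-\fint_{|y|=L}v)$. Hence
\begin{equation}\label{NL}
N_L=N+\frac{(|S|-m)\log L}{4\pi\nu}\,\mathrm{Id}.
\end{equation}

\begin{lemma}\label{lem:disc}
If $S=B_1$ and $\rho_S$ is constant, then $\ell[v]=\fint_{|y|=1}v$, $\omega[v]=0$ for even $v$, and
$$
b=0,\qquad j=\tfrac12(A_{21}-A_{12}),\qquad\Sigma=2\pi\nu(A+A^T),\qquad N=0,\qquad n=0.
$$
\end{lemma}

\begin{proof}
The field $\cW[v]$ has mean zero on the unit circle. This gives the formula for $\ell$, and with it $b=0$ and $N=0$. The symmetry $v(y)\mapsto-v(-y)$ shows that $\omega$ vanishes on even fields and that $\zeta_3$ is odd, so $n=0$.

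The antisymmetric part of $A$ gives a rigid field. For the symmetric part $E$ we write $Ey=\nabla^\perp\psi_E$, with $\psi_E$ a harmonic quadratic form. Let $\Psi=-\psi_E$ in $B_1$ and $\Psi=-(2|y|^{-2}-|y|^{-4})\psi_E$ outside. Then $\Psi\in C^1$, and $\Delta\Psi$ equals $0$ inside and $8|y|^{-4}\psi_E$ outside. For $\varphi=\nabla^\perp\psi$ with $\psi\in C_c^\infty(\R^2)$, Green's formula gives
$$
\int\nabla\nabla^\perp\Psi:\nabla\varphi=\int\Delta\Psi\,\Delta\psi=-8\int_{\partial B_1}\psi_E\,(y\cdot\nabla\psi+2\psi)=-4\int_{B_1}E:\nabla\varphi.
$$
By density the outer equality holds on $\cD$, and the right-hand side vanishes on $\cD_S$. Thus $\cW[Ay]=\nabla^\perp\Psi$, which gives $j$. Taking $\varphi=\cW[A'y]$ gives $\Sigma$.
\end{proof}

\section{Uniform bounds on the error in the velocity field}\label{sec:bounds}

To avoid the singularity of $U$ at $t=0$ we shift it slightly in time. Let
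$$
\tau=r^2\Lambda^2,\qquad V(t)=U(t+\tau),\qquad\lambda(t)=(t+\tau)^{1/2},\qquad\alpha=\lambda^{s-2}\le C\lambda^{-2}.
$$
By Lemma \ref{lem:NS},
\begin{equation}\label{Vb}
|V|\le C/\lambda,\qquad|\nabla V|\le C\alpha,\qquad|\partial_tV|+|\nabla^2V|\le C\alpha/\lambda,\qquad|\partial_t\nabla V|\le C\alpha/\lambda^2.
\end{equation}
We integrate the bounds on $\partial_tU$ over $(t,t+\tau)$, using instead $\|U\|_2\le K$ for the first estimate below when $s=0$ and $t\le\tau$. This gives
\begin{equation}\label{shift}
\begin{aligned}
\|U(t)-V(t)\|_2&\lesssim r^2\alpha,\\
\|U_0-V(0)\|_{H^{-1}}+\|U-V\|_{L^1L^\infty}&\lesssim r^{1+s}&&\text{if }s\le1,\\
\|\nabla(U-V)\|_{L^1L^\infty}&\lesssim r^s&&\text{if }s>0,\\
\|\nabla(U-V)\|_{L^2L^2}&\lesssim r^s&&\text{if }s>1.
\end{aligned}
\end{equation}

We attach the Stokes disturbance to the true position of the body. With $\cW[\hat V]=\nabla^\perp\Psi$ as in Lemma \ref{lem:decay}, we define $W^\infty$, $W$ and the error $e$ by
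$$
\hat W^\infty=\nabla^\perp\Psi,\qquad\hat W=\nabla^\perp\big(\chi(ry/\lambda)\Psi\big),\qquad e=u-V-W.
$$
Then $V+W$ is a test function, $e$ is rigid in $S(t)$, and $W$ is supported in $B^*=B(h,2\lambda)$. Since $\|\nabla\hat V\|_{L^2(B_2)}\le Cr\alpha$, Lemma \ref{lem:decay} gives
\begin{equation}\label{Wb}
\begin{gathered}
\|\nabla W\|_2\le Cr\alpha,\qquad\|W\|_4\le Cr^{3/2}\alpha,\qquad\|\nabla(W^\infty-W)\|_2\le Cr^2\alpha/\lambda,\\
\|W\|_2+\big\||x-h|\nabla W\big\|_2\le C\Lambda^{1/2}r^2\alpha.
\end{gathered}
\end{equation}

In $S$ we have $R^T\dot h+r\dot\theta y^\perp=\ell[\hat V]+\omega[\hat V]y^\perp+\hat e$. We put $d=\Lambda^{1/2}\|e\|_{H^1}$. Taylor's formula and \eqref{rigid} give
\begin{equation}\label{law}
\big|\dot h-V(h)-r\,b(\theta,\nabla V(h))\big|+r\big|\dot\theta-j(\theta,\nabla V(h))\big|\le C(r^2\alpha/\lambda+d),
\end{equation}
and in particular
\begin{equation}\label{crude}
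|\dot h-V(h)|+r|\dot\theta|\le C(r\alpha+d).
\end{equation}

For a divergence-free $\varphi\in H^1$ that is rigid in $S(t)$ we define the residual
$$
\cR(\varphi)=\int\rho D_t(V+W)\cdot\varphi+\nu\int\nabla(V+W):\nabla\varphi-\int(e\cdot\nabla)V\cdot\varphi.
$$
By \eqref{weak} and the transport rule, every test function satisfies
\begin{equation}\label{eeq}
\frac{\ud}{\ud t}\int\rho e\cdot\varphi=\int\rho e\cdot D_t\varphi-\nu\int\nabla e:\nabla\varphi-\int(e\cdot\nabla)V\cdot\varphi-\cR(\varphi).
\end{equation}
If we expand $|e|^2$ and use both parts of \eqref{weak}, with $\varphi=V+W$, we also obtain
\begin{equation}\label{rel}
\frac12\frac{\ud}{\ud t}\int\rho|e|^2+\nu\|\nabla e\|_2^2\le-\int(e\cdot\nabla)V\cdot e-\cR(e).
\end{equation}

\begin{lemma}\label{lem:res}
For almost every $t$,
$$
|\cR(\varphi)|\le C\Lambda\frac{r^2\alpha}{\lambda}\|\varphi\|_{H^1}+C\Lambda r\alpha\|e\|_{H^1}\|\varphi\|_{L^2(B^*)}+Cr\alpha\|e\|_{L^4(B^*)}\|\varphi\|_{L^4(B^*)}.
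$$
\end{lemma}

\begin{proof}
The field $V$ solves the Navier--Stokes equations, and $\int\nabla W^\infty:\nabla\varphi=0$. Therefore
\begin{align*}
\cR(\varphi)={}&\int\big[\rho(\partial_t+V\cdot\nabla)W+(W\cdot\nabla)V\big]\cdot\varphi+\int(\rho-1)D_tV\cdot\varphi\\
&+\int\rho\,((W+e)\cdot\nabla)W\cdot\varphi+\nu\int\nabla(W-W^\infty):\nabla\varphi.
\end{align*}
For the first integral we compute
$$
(\partial_t+\dot h\cdot\nabla)W=\dot\theta\big(W^\perp-((x-h)^\perp\cdot\nabla)W\big)+R\,\partial_t\hat W.
$$
The derivative $\partial_t\Psi$ is the stream function of $\cW[\partial_t\hat V]$, and in $B_2$ we have
$$
|\partial_t\nabla\hat V|\le Cr\alpha\big(\lambda^{-2}+|\dot h|/\lambda+|\dot\theta|\big)\le Cr\alpha(\lambda^{-2}+d/r)
$$
by \eqref{Vb} and \eqref{crude}. A time derivative of the cut-off produces the factor $\dot\lambda/\lambda=1/(2\lambda^2)$. Also $|V-\dot h|\le C(\alpha|x-h|+r\alpha+d)$. Hence Lemma \ref{lem:decay} and \eqref{Wb} give
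$$
\|(\partial_t+V\cdot\nabla)W\|_2+\|(W\cdot\nabla)V\|_2\le C\Lambda^{1/2}\big(r^2\alpha/\lambda^2+r\alpha d\big).
$$
These fields are supported in $B^*$, so \eqref{local} with $\delta=2\lambda$ gives the required bound.

In $S(t)$ we have $|u|\le C(1/\lambda+d)$, so $\|D_tV\|_{L^2(S(t))}\le Cr(\alpha/\lambda+\alpha d)$. The second integral is then bounded by \eqref{local} with $\delta=r$. In the third integral the term with $e$ gives the last term of the statement. The term with $W$ is at most
$$
\|W\|_4\|\nabla W\|_2\|\varphi\|_{L^4(B^*)}\le C\Lambda^{1/2}r^{5/2}\lambda^{1/2}\alpha^2\|\varphi\|_{H^1}\le C\Lambda^{1/2}\frac{r^2\alpha}\lambda\|\varphi\|_{H^1}.
$$
The fourth integral is bounded by \eqref{Wb}.
\end{proof}

\begin{lemma}\label{lem:energy}
For $0\le s<2$ we have $\|e\|_{L^\infty L^2}+\|e\|_{L^2H^1}\lesssim r^s$.
\end{lemma}

\begin{proof}
Let $E=\int\rho|e|^2$. We combine \eqref{rel}, Lemma \ref{lem:res}, the inequality $\|e\|_4^2\le C\|e\|_2\|\nabla e\|_2$ and Young's inequality to obtain
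\begin{equation}\label{gron}
\dot E+\nu\|e\|_{H^1}^2\le\mu E+C\Lambda^2r^4\lambda^{2s-6},\qquad\mu=C\big(1+\|\nabla V\|_2^2+\Lambda^2r^2\alpha^2\big).
\end{equation}
The choice of $\tau$ gives $\int_0^T\Lambda^2r^2\alpha^2\le C\Lambda^2r^2/\tau=C$. Thus $\int_0^T\mu\le C$, with no logarithm. The last term in \eqref{gron} has integral $O(r^{2s})$, and $E(0)\lesssim r^{2s}$ by \eqref{H}, \eqref{shift} and \eqref{Wb}. Gronwall's lemma gives the result.
\end{proof}

By \eqref{law}, control of the angular velocity costs a factor $1/r$. The next lemma supplies the missing power.

\begin{lemma}\label{lem:dual}
For $0\le s\le1$ we have $\|e\|_{L^2L^2}+\|\lambda e\|_{L^\infty L^2}+\|e\|_{L^1H^1}\lesssim r^{1+s}$.
\end{lemma}

\begin{proof}
Let $\cN=\cN(t_1)=\|e\|_{L^2(0,t_1;L^2)}$, and let $\varphi$ solve \eqref{adj} with $f=e$. By Lemma \ref{lem:adj} and \eqref{eta}, $\varphi^\sharp=\varphi-\eta$ is a test function. We multiply \eqref{adj} by $e$ and combine the result with \eqref{eeq} for $\varphi^\sharp$, both integrated over $(0,t_1)$:
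\begin{align*}
\cN^2={}&\int\rho e\cdot\varphi^\sharp\Big|_{t=0}-\int_0^{t_1}\cR(\varphi^\sharp)+\iint\big[e\cdot(\rho D_t\varphi^\sharp-D_t\varphi)+\nu\nabla e:\nabla\eta\big]\\
&+\iint\big[(e\cdot\nabla)V\cdot\eta+e\cdot(W\cdot\nabla)\varphi\big]+\iint e\cdot(e\cdot\nabla)\varphi.
\end{align*}

We have $\|e(0)\|_{H^{-1}}\lesssim r^{1+s}$ by \eqref{H}, \eqref{shift}, \eqref{Wb} and \eqref{local}. Since $\|\rho\varphi^\sharp-\varphi\|_2\lesssim r\|\varphi\|_{H^1}$, the first term is $O(r^{1+s}\cN)$.

The integrand of the third term is supported in $B^\circ$. By \eqref{local}, \eqref{eta} and the bound $|\dot h|\lesssim\|u\|_{H^1}$ from \eqref{rigid}, its space integral is
$$
\lesssim r\|e\|_{H^1}\big(\|\partial_t\varphi\|_2+\|u\|_{H^1}\|\varphi\|_{H^1}+\|\varphi\|_{H^2}\big).
$$
By Lemma \ref{lem:res}, \eqref{local}, \eqref{eta} and \eqref{Wb}, the second and fourth terms contribute at each time
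$$
\lesssim\big(r^2\lambda^{s-3}+r\lambda^{s-1}\|e\|_{H^1}\big)\|\varphi\|_{H^1}.
$$
For $s\le1$ we have $\int_0^Tr^2\lambda^{s-3}\lesssim r^{1+s}$ and $\|\lambda^{s-1}\|_{L^2(0,T)}\lesssim1$. So by Lemmas \ref{lem:adj} and \ref{lem:energy} these three terms are also $O(r^{1+s}\cN)$.

The last term is at most $C\cN\int_0^{t_1}\|e\|_2\|\nabla e\|_2$. We have shown that
$$
\cN(t_1)\le C\Lambda^Cr^{1+s}+C_0\int_0^{t_1}\|e\|_2\|\nabla e\|_2\,\ud t,
$$
where $C_0$ does not depend on $r$. Moreover $\|\nabla e\|_{L^2L^2}\le C$, because this is true of each of $u$, $V$ and $W$. We can therefore divide $[0,T]$ into at most $C$ intervals $[t',t'']$ on which $C_0\|\nabla e\|_{L^2(t',t'';L^2)}\le1/2$. On each of them $\cN(t'')\le C\Lambda^Cr^{1+s}+C\cN(t')$, and so $\cN(T)\lesssim r^{1+s}$.

Finally we multiply \eqref{gron} by $\lambda^2$:
$$
\frac{\ud}{\ud t}(\lambda^2E)+\nu\lambda^2\|e\|_{H^1}^2\le\mu\lambda^2E+E+C\Lambda^2r^4\lambda^{2s-4}.
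$$
The initial value $\tau E(0)$ and the integrals of the last two terms are $O(r^{2+2s})$. Hence $\lambda e$ is $O(r^{1+s})$ in $L^\infty L^2\cap L^2H^1$. The bound in $L^1H^1$ follows, since $\|1/\lambda\|_{L^2(0,T)}\lesssim1$.
\end{proof}

\section{The motion of the body for small $r$}\label{sec:main}

We first define the coefficients in \eqref{intro}. All of them vanish at $t=0$. With $A(t)=\nabla U(X(t),t)$, let
\begin{equation}\label{ode1}
\dot X=U(X,t),\qquad\dot\Theta=j(\Theta,A),\qquad\dot Y=AY+b(\Theta,A).
\end{equation}
The trajectory $X$ is unique even for $s=0$ (Chemin \& Lerner 1995; Dashti \& Robinson 2009). The other two equations are uniquely solvable for $s>0$, since then $\nabla U\in L^1L^\infty$. The second is Jeffery's equation.

For $s>1$ we also need the disturbance that the body creates far from itself. We put
$$
F(t)=(|S|-m)\ddot X(t),\qquad\Sigma(t)=\Sigma(\Theta(t),A(t)),
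$$
and let $U_2$ be the divergence-free solution of
\begin{equation}\label{U2}
\partial_tU_2-\nu\Delta U_2+(U\cdot\nabla)U_2+(U_2\cdot\nabla)U+\nabla\pi=F\delta_X+\nabla\cdot(\Sigma\,\delta_X),\qquad U_2(0)=0.
\end{equation}
This field is singular at $X(t)$. What acts back on the body is its finite part,
$$
\reg(t)=\lim_{\varrho\to0}\Big(\fint_{|x-X(t)|=\varrho}U_2-\frac{F(t)}{4\pi\nu}\log\frac1\varrho\Big).
$$

\begin{lemma}\label{lem:U2}
Let $1<s<2$. For $q>1$ close to $1$, equation \eqref{U2} has a unique solution in $L^\infty L^q$. The finite part exists for $t>0$, and $|\reg|\le Ct^{(s-3-\beta)/2}$ for every $\beta\in(0,1)$. If $0<\beta<s-1$ and $\sup_t|h-X|\le\varrho/2\le1$, then
\begin{equation}\label{mean}
\int_0^T\Big|\fint_{|x-h|=\varrho}U_2-\frac F{4\pi\nu}\log\frac1\varrho-\reg\Big|\,\ud t\le C\varrho^\beta.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows by duality from Lemma \ref{lem:adj}. By \eqref{NS3},
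$$
|\ddot X|+|F|+t|\dot F|\le Ct^{(s-3)/2},\qquad|\Sigma|+t|\dot\Sigma|\le Ct^{(s-2)/2}.
$$
Let $G(y)=(4\pi\nu)^{-1}(-\log|y|\,\mathrm{Id}+y\otimes y/|y|^2)$ be the fundamental solution of the Stokes system. Its mean over any circle of radius $\varrho$ that encloses the origin is $(4\pi\nu)^{-1}(\log(1/\varrho)+\frac12)\mathrm{Id}$. This is clear for a centred circle. The mean does not depend on the centre, by the computation that gave \eqref{radial}, because the logarithmic potential of a circle is constant inside it. It follows that the first derivatives of $G$ have mean zero on such circles.

With $y=x-X(t)$, the field with components
$$
G_{ik}(y/\sqrt t)F_k+\partial_lG_{ik}(y)\Sigma_{kl}
$$
solves the steady Stokes system with the right-hand side of \eqref{U2}. It has a stream function $\psi$ that is the sum of a multiple of $F\cdot y^\perp(\log(|y|/\sqrt t)-1)$ and a function homogeneous of degree zero. We put $\Xi=\nabla^\perp(\chi(y/\sqrt t)\psi)$ and truncate the pressure with the same cut-off. Since $|U-\dot X|\le Ct^{(s-2)/2}|y|$, the field $\Xi$ satisfies \eqref{U2} with an additional source $f_0$, where
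$$
|f_0|\le Ct^{(s-4)/2}|y|^{-1}\mathbf 1_{|y|\le2\sqrt t},\qquad t^{-1}\|\Xi\|_q+\|f_0\|_q\le Ct^{(s-5)/2+1/q}\quad(1<q<2).
$$

Let $\mathcal U(t,t')$ be the evolution operator of the linearised equations. Since $U$ is bounded and $|\nabla U|\le Ct^{-1/2}$, Duhamel's formula shows that it satisfies the same estimates as the heat semigroup. It is bounded on $L^q$, and it maps $L^q$ to $W^{1,p}$, $q\le p<\infty$, with norm at most $C(t-t')^{-1/2-1/q+1/p}$. We set
$$
U_2=\Xi+z,\qquad z(t)=-\int_0^t\mathcal U(t,t')\,\OP f_0(t')\,\ud t'.
$$
If $1/q>(3-s)/2$, then $f_0\in L^1L^q$ and $\|U_2\|_q\le Ct^{(s-3)/2+1/q}$, which tends to zero with $t$. So $U_2$ solves \eqref{U2}.

Now let $\beta=1-2/p\in(0,1)$. In the integral for $z$ we use the above $q$ for $t'<t/2$, and an exponent $q$ with $1/2<1/q<1/2+1/p$ for $t'>t/2$. This gives
$$
\|z\|_{C^\beta}\le C\|z\|_{W^{1,p}}\le Ct^{(s-3-\beta)/2},
$$
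which is integrable if $\beta<s-1$. Consequently
$$
\reg=z(X)+(4\pi\nu)^{-1}\big(\log\sqrt t+\tfrac12\big)F.
$$
The contribution of $z$ to \eqref{mean} is at most $C\varrho^\beta$. The remaining terms cancel exactly when $t\ge4\varrho^2$. When $t<4\varrho^2$ they are bounded by $Ct^{(s-3)/2}(1+|\log(t/\varrho^2)|)$, whose integral is $C\varrho^{s-1}$.
\end{proof}

Finally, for $s>1$ we put
$$
Q(y)=\tfrac12R_\Theta^T\nabla^2U(X)(R_\Theta y,R_\Theta y),\qquad A_1=(Y\cdot\nabla)\nabla U(X),
$$
and define the remaining coefficients by linear equations with integrable coefficients:
\begin{equation}\label{ode2}
\begin{aligned}
\dot\Theta_1&=\partial_\theta j(\Theta,A)\Theta_1+j(\Theta,A_1)+\omega[Q]+n\cdot R_\Theta^T\ddot X,\\
\dot Z_1&=AZ_1+\frac{F}{4\pi\nu},\\
\dot Z_2&=AZ_2+\reg+R_\Theta\ell[Q]+R_\Theta NR_\Theta^T\ddot X\\
&\qquad+\tfrac12\nabla^2U(X)(Y,Y)+\partial_\theta b(\Theta,A)\Theta_1+b(\Theta,A_1).
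\end{aligned}
\end{equation}
Our main result is the following. Recall that $\lesssim$ hides a power of $\log(1/r)$.

\begin{theorem}\label{thm:main}
Let \eqref{H} hold for some $s\in[0,2]$, and let $(u,h,\theta)$ be a solution of \eqref{sys1}--\eqref{sys4}. Then the following hold for small $r$, uniformly in $t\in[0,T]$.
\begin{itemize}
\item[i)] If $0\le s\le1$, then $\|u(t)-U(t)\|_2\lesssim r^{1+s}(t+r^2)^{-1/2}$. If $s=0$, then
$$
|h-X|\le r\exp\big(C\sqrt{\log(1/r)}\big).
$$
\item[ii)] If $0<s\le1$, then
$$
|h-X-rY|\lesssim r^{1+s},\qquad|\theta-\Theta|\lesssim r^s.
$$
\item[iii)] If $1<s\le2$, then for every $\varepsilon>0$ and every bounded open $\Omega\subset\R^2$,
\begin{gather*}
\big|h-X-rY-r^2\log(1/r)Z_1-r^2Z_2\big|\le C_\varepsilon r^{1+s-\varepsilon},\qquad|\theta-\Theta-r\Theta_1|\le C_\varepsilon r^{s-\varepsilon},\\
\|u-U-r^2U_2\|_{L^1(\Omega\times(0,T))}\le C_{\varepsilon,\Omega}\,r^{1+s-\varepsilon}.
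\end{gather*}
\end{itemize}
\end{theorem}

\begin{proof}
{\it i}) We have $u-U=e+W+(V-U)$, and $r^2\alpha\le r^{1+s}/\lambda$ for $s\le1$. So the first claim follows from Lemma \ref{lem:dual}, \eqref{Wb} and \eqref{shift}.

By Lemma \ref{lem:dual}, the right-hand side of \eqref{law} has integral $O(r^{1+s})$. For $s=0$ this and \eqref{shift} give
$$
|h-X|(t)\le C\Lambda^Cr+\int_0^t\|\nabla V\|_\infty|h-X|.
$$
By \eqref{NS1} and the Cauchy--Schwarz inequality, $\int_0^T\|\nabla V\|_\infty\le C\Lambda^{1/2}$. Gronwall's lemma gives the second claim.

\medskip
{\it ii}) By \eqref{shift} we may replace $V$ by $U$ in the integral of \eqref{law}:
\begin{equation}\label{lawU}
\int_0^T\big|\dot h-U(h)-r\,b(\theta,\nabla U(h))\big|+r\int_0^T\big|\dot\theta-j(\theta,\nabla U(h))\big|\lesssim r^{1+s}.
\end{equation}
Since $\nabla U\in L^1L^\infty$, it follows that
\begin{equation}\label{first}
|h-X|\le Cr,\qquad\int_0^T|\dot\theta|\le C.
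\end{equation}
The oscillation of $\nabla U$ on $B(X,Cr)$ is at most $C\min(t^{(s-2)/2},rt^{(s-3)/2})$, which has integral $O(r^s)$. In \eqref{lawU} we may therefore replace $\nabla U(h)$ by $A$, and $U(h)$ by $\dot X+A(h-X)$. We compare with \eqref{ode1} and apply Gronwall's lemma, first to $\theta-\Theta$ and then to $h-X-rY$.

\medskip
{\it iii}) We may assume that $s<2$. We fix $p>4$ so large that
$$
\gamma:=1+s-6/p>\max(2,\,1+s-\varepsilon),
$$
and put $1/q=1-2/p$. Part ii) with $s=1$ gives \eqref{first}, $|h-X-rY|\lesssim r^2$ and $|\theta-\Theta|\lesssim r$. We fix $L\ge1$, independent of $r$, such that $|h-X|\le\varrho/2$ with $\varrho=Lr$.

Let $w=u-U$, and define $g$ by $\hat g=\hat w-\cW[\hat U]$. Then $\hat g$ is rigid in $S$, so $\hat g=\Pi\hat w=\Pi(\hat w-\hat W^\infty)$ in $\cD$. From Lemma \ref{lem:energy}, \eqref{shift}, \eqref{Wb} and $\nabla U\in L^2L^\infty$ we obtain
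\begin{equation}\label{wb}
\|w\|_{L^\infty L^2}+\|\nabla g\|_{L^2L^2}\lesssim r^s,\qquad\|w\|_{L^2H^1}\lesssim r.
\end{equation}
As $U$ is bounded in $H^s\subset C^{s-1}$, we have $\|u-\dot X\|_{L^2(S(t))}\lesssim r^s$ at every time. Applying the first inequality in \eqref{rigid} to $u-U(h)$ gives
\begin{equation}\label{slip}
|\dot h-U(h)|+r|\dot\theta|\lesssim\min\big(r^{s-1},\ \|w\|_{H^1}+r\|\nabla U\|_\infty\big).
\end{equation}
In particular $\dot h$ is bounded, and the left-hand side is $O(r)$ in $L^2(0,T)$.

\medskip
1) \emph{The equation for $w$.} Let
$$
\cB(v,\varphi)=\int_0^T\!\!\int\Big[\nu\nabla v:\nabla\varphi-v\cdot\big(\partial_t\varphi+(U\cdot\nabla)\varphi-(\nabla U)^T\varphi\big)\Big].
$$
Take a test function with $\varphi(T)=0$, and subtract the weak form of the equation for $U$ from \eqref{weak}. In the terms containing $\rho-1$ we write $u=\dot X+(u-\dot X)$ and use $\frac{\ud}{\ud t}\int(\rho-1)\varphi=\int(\rho-1)D_t\varphi$. The result is
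\begin{equation}\label{star}
\cB(w,\varphi)=\int_0^T\ddot X\cdot\int(1-\rho)\varphi\,\ud x\,\ud t+\cE(\varphi),
\end{equation}
where
$$
\cE(\varphi)=\int\big[w+(\rho-1)(u-\dot X)\big]\cdot\varphi\Big|_{t=0}+\iint\big[w\cdot(w\cdot\nabla)\varphi+(\rho-1)(u-\dot X)\cdot D_t\varphi\big].
$$
By \eqref{H}, \eqref{local}, \eqref{wb} and $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$,
\begin{equation}\label{Eb}
|\cE(\varphi)|\lesssim r^{1+s}\|\varphi\|_{L^\infty H^1}+r^s\int_0^T\|D_t\varphi\|_{L^2(S(t))}\,\ud t.
\end{equation}
The weak form of \eqref{U2}, with both derivatives in the viscous term placed on $\varphi$, is
\begin{equation}\label{BU2}
\cB(U_2,\varphi)=\int_0^T\big[F\cdot\varphi(X)-\Sigma:\nabla\varphi(X)\big]\,\ud t.
\end{equation}

\medskip
2) \emph{The far field.} We claim that for $f=f_1+f_2\in L^2(0,T;L^2\cap L^\infty)$,
\begin{equation}\label{far}
\Big|\iint(w-r^2U_2)\cdot f\Big|\lesssim r^{1+s-2/p}\big(\|f\|_{L^qL^p}+\|f_1\|_{L^1H^1}+\|f_2\|_{L^2L^2}\big).
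\end{equation}
Taking $f$ bounded and supported in $\Omega\times(0,T)$ then gives the last estimate of the theorem.

We normalise the bracket to be $1$, and let $\varphi$ solve \eqref{adj} with $V=U$ and $t_1=T$. By Lemma \ref{lem:adj} and density, \eqref{BU2} holds for this $\varphi$. So we must show that $\cB(w,\varphi)$ equals $r^2$ times the right-hand side of \eqref{BU2}, up to $O(r^{1+s-2/p})$. We write $\varphi=\varphi^\sharp+\eta$. By \eqref{eta} and H\"older's inequality,
$$
\int_0^T\big(\|\partial_t\varphi\|_{L^2(B^\circ)}+\|\partial_t\eta\|_2\big)\le Cr^{1-2/p},\qquad\|\eta\|_{L^2H^1}\le Cr.
$$

In $S(t)$ the field $\varphi^\sharp$ equals the mean $\bar\varphi(t)$ of $\varphi$ over $B^\circ$. So \eqref{star} and \eqref{Eb} give
$$
\cB(w,\varphi^\sharp)=r^2\int_0^TF\cdot\bar\varphi+O(r^{1+s-2/p}).
$$
We have $|\bar\varphi-\varphi(X)|\le C\min(1,r\|\nabla\varphi\|_\infty)$. Replacing $\bar\varphi$ by $\varphi(X)$ therefore costs at most
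$$
Cr^2\big(\|F\|_{L^1(0,r^2)}+r\|F\|_{L^2(r^2,T)}\big)\le Cr^{1+s}.
$$

In $\cB(w,\eta)$, the terms without $\nu$ and the term $\nu\iint\nabla g:\nabla\eta$ are $O(r^{1+s-2/p})$ by \eqref{wb}. What remains is the time integral of
$$
\nu\int\nabla\cW[\hat U]:\nabla\cT\hat\varphi=-\nu\int\nabla\cW[\hat U]:\nabla\cW[\hat\varphi].
$$
We compare this with $-r^2\Sigma:\nabla\varphi(X)$. Both quantities are bounded by $Cr^2\|\nabla U\|_\infty\|\nabla\varphi\|_\infty$, whose integral over $(0,r^2)$ is at most $Cr^{1+s}$. For $t>r^2$ we replace $\nabla U$ and $\nabla\varphi$ in $B^\circ$ by their values at $X$, and $\theta$ by $\Theta$. The difference is then
$$
\lesssim r^3\|U\|_{C^2}\|\nabla\varphi\|_\infty+r^{3-2/p}\|\nabla U\|_\infty\|\varphi\|_{W^{2,p}}.
$$
On $(r^2,T)$, both the $L^2$ norm of $\|U\|_{C^2}$ and the supremum of $\|\nabla U\|_\infty$ are at most $Cr^{s-2}$. This proves \eqref{far}.

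\medskip
3) \emph{The mean over a circle around the body.} For $t_1\in(0,T]$ let
$$
a(t)=\min\big(1,(t_1-t)_+/r^2\big),\qquad\text{so that}\quad\|\dot a\|_{L^1}\le1,\quad\|\dot a\|_{L^q}\le r^{-4/p}.
$$
Let $\Gamma(|y|)$ be the kernel of $(1-\Delta)^{-1}$, and let $k(y)=c\,\Gamma(\max(|y|,\varrho))$ with $1/c=\int_{|y|>\varrho}\Gamma$. Then $-\Delta k+k\mathbf 1_{|y|>\varrho}$ is the uniform probability measure on the circle $|y|=\varrho$. For a unit vector $\xi$ we put $\Phi=\OP(k\xi)$. By \eqref{radial}, $\Phi$ is constant in $B_\varrho$, and
$$
|\Phi(y)|+|y|\,|\nabla\Phi(y)|\lesssim(1+|y|)^{-2}.
$$
Thus $\varphi=a(t)\Phi(x-h)$ is a test function. For divergence-free $v$,
$$
\cB(v,\varphi)=\nu\int_0^Ta\,\xi\cdot\fint_{|x-h|=\varrho}v\,\ud t-\iint v\cdot(f_1+f_2),
$$
where, with $\Phi$ and $k$ evaluated at $x-h$,
$$
f_1=\dot a\,\Phi,\qquad f_2=a\big[((U-\dot h)\cdot\nabla)\Phi-(\nabla U)^T\Phi+\nu k\mathbf 1_{|x-h|>\varrho}\,\xi\big].
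$$
This formula and \eqref{BU2} hold for $v=U_2$, as one sees by mollifying $\Phi$. Indeed $\varphi$ is constant near $X$, and near the circle $U_2$ is continuous, with a bound that is integrable in time.

Since $\varphi$ is constant on a disc containing $S(t)$ and $X(t)$, the main terms in \eqref{star} and in $r^2$ times \eqref{BU2} are equal. So $\cB(w-r^2U_2,\varphi)=\cE(\varphi)\lesssim r^{1+s}$. Next,
$$
|f_2|\lesssim\big(1+\|\nabla U\|_\infty+r^{-1}|\dot h-U(h)|\big)(1+|x-h|)^{-2}.
$$
By \eqref{slip}, the bracket in \eqref{far} is therefore $O(r^{-4/p})$. By Lemma \ref{lem:decay}, $w$ and $g$ have the same mean on the circle. Using \eqref{far}, and then \eqref{mean} with $\beta=\gamma-2$, we conclude that
\begin{equation}\label{circle}
\int_0^Ta\fint_{|x-h|=\varrho}g\,\ud t=r^2\int_0^Ta\Big[\frac{\Lambda-\log L}{4\pi\nu}F+\reg\Big]\ud t+O(r^\gamma).
\end{equation}

\medskip
4) \emph{From the circle to the body.} Let $\zeta_i=\nabla^\perp\Psi_i$ represent one of the functionals \eqref{Li}. Let $\tilde a$ be $a$, $a\cos\theta$ or $a\sin\theta$, so that $\int_0^T|\dot{\tilde a}|\le C$ by \eqref{first}. We use in \eqref{star} the test function given by
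$$
\hat\varphi=\tilde a(t)\,\nabla^\perp\big(\chi(ry)\Psi_i\big).
$$
By Lemma \ref{lem:decay}, $\|\nabla\varphi\|_2\lesssim1$ and $\|\varphi\|_2+\||x-h|\nabla\varphi\|_2\lesssim r$. Hence
$$
\big\|\partial_t\varphi+(U\cdot\nabla)\varphi-(\nabla U)^T\varphi\big\|_2+\|D_t\varphi\|_{L^2(S(t))}\lesssim r\big(|\dot{\tilde a}|+|\dot\theta|+\|\nabla U\|_\infty\big)+|\dot h-U(h)|.
$$
The right-hand side has integral $O(r)$. So $\cE(\varphi)$ and the terms without $\nu$ in $\cB(w,\varphi)$ are $O(r^{1+s})$.

Removing the cut-off changes $\varphi$ by a smooth field, supported in $|x-h|\ge1$, whose Laplacian is $O(r)$ in $L^2$. By \eqref{wb} this changes the viscous term by $O(r^{1+s})$. Since $\int\nabla\hat w:\nabla\zeta_i=\cL_i(\hat g)$, equation \eqref{star} becomes
\begin{equation}\label{near}
\int_0^T\tilde a\,\cL_i(\hat g)\,\ud t=r^2\int_0^T\tilde a\,n_i\cdot R^T\ddot X\,\ud t+O(r^{1+s}).
\end{equation}

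\medskip
5) \emph{The expansion.} Since $\hat u=\hat U+\cW[\hat U]+\hat g$, we have the exact relations
$$
\dot h=R\,\ell[\hat U]+R\,\ell[\hat g],\qquad r\dot\theta=\omega[\hat U]+\omega[\hat g].
$$
By Taylor's formula, in $C^1(B_2)$,
$$
\hat U=R^TU(h)+rR^T\nabla U(h)Ry+r^2Q+O(r^\gamma\|U\|_{C^\gamma}),
$$
and $\|U\|_{C^\gamma}$ is integrable in time because $\gamma<1+s$. The terms containing $\hat g$ are given by \eqref{circle} and \eqref{near}, and $\log L$ cancels between them by \eqref{NL}. We obtain the following relations with the weight $a$ in all the time integrals:
\begin{align*}
\int_0^{t_1}\big[\dot h-U(h)-r\,b(\theta,\nabla U(h))\big]&=r^2\int_0^{t_1}\Big[\frac{\Lambda F}{4\pi\nu}+\reg+R_\Theta\ell[Q]+R_\Theta NR_\Theta^T\ddot X\Big]+O(r^\gamma),\\
\int_0^{t_1}\big[\dot\theta-j(\theta,\nabla U(h))\big]&=r\int_0^{t_1}\big[\omega[Q]+n\cdot R_\Theta^T\ddot X\big]+O(r^{\gamma-1}).
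\end{align*}
They also hold as written. Indeed, on $(0,t_1)$ the weight differs from $1$ only on an interval of length at most $r^2$. By \eqref{slip}, \eqref{NS3} and Lemma \ref{lem:U2} with $\beta=6/p$, that interval contributes no more than the stated errors.

It remains to expand about $(X,\Theta)$. We have
\begin{align*}
U(h)&=\dot X+A(h-X)+\tfrac12r^2\nabla^2U(X)(Y,Y)+O(r^\gamma\|U\|_{C^\gamma}),\\
j(\theta,\nabla U(h))&=j(\Theta,A)+\partial_\theta j(\Theta,A)(\theta-\Theta)+r\,j(\Theta,A_1)+O(r^{\gamma-1}\|U\|_{C^\gamma}),
\end{align*}
and the same formula with $b$ in place of $j$. We subtract the integrated forms of \eqref{ode1} and \eqref{ode2}. Gronwall's lemma gives first $|\theta-\Theta-r\Theta_1|\lesssim r^{\gamma-1}$, and then $|h-X-rY-r^2\Lambda Z_1-r^2Z_2|\lesssim r^\gamma$. Since $\gamma>1+s-\varepsilon$, the logarithms are absorbed.
\end{proof}

\begin{remark}\label{rem:disc}
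For a homogeneous disc, Lemma \ref{lem:disc} gives $Y=0$, $\Theta_1=0$ and
$$
\dot\Theta=\tfrac12\operatorname{curl}U(X),\qquad\dot Z_1=AZ_1+\frac{1-\rho_S}{4\nu}\ddot X,\qquad\dot Z_2=AZ_2+\tfrac14\Delta U(X)+\reg,
$$
with $F=\pi(1-\rho_S)\ddot X$ and $\Sigma=4\pi\nu D(U)(X)$ in \eqref{U2}. The term $\frac14\Delta U$ is Fax\'en's correction. If $\rho_S\ne1$, then for fixed $U_0$ and $s>1$ the error $\sup_t|h-X|$ is exactly of order $r^2\log(1/r)$, unless $\ddot X\equiv0$.

If $\rho_S=1$ then $Z_1=0$, but $Z_2$ does not vanish in general. To see this, replace a smooth $U_0$ by $\delta U_0$, so that the bounds \eqref{NS3} acquire a factor $\delta$. As $F=0$, the field $\Xi$ in Lemma \ref{lem:U2} is odd about $X$. So are $f_0$ and $z$, up to terms of order $\delta^2$. Hence $\|\reg\|_{L^1(0,T)}\le C\delta^2$, and
$$
\lim_{\delta\to0}Z_2(t)/\delta=\big[(\ee^{\nu t\Delta}U_0)(0)-U_0(0)\big]/(4\nu).
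$$
\end{remark}

Because the constants depend on the data only through $K$, the theorem also gives the conclusions of Dashti \& Robinson (2011) for the free system.

\begin{corollary}
Let $(u_r,h_r,\theta_r)$ be solutions with $u_r(0)\rightharpoonup U_0$ in $L^2$ as $r\to0$. Then $u_r(t)\rightharpoonup U(t)$ in $L^2$ for every $t$, and $h_r\to X$ uniformly on $[0,T]$. If $u_r(0)$ is bounded in $H^s$ for some $s>0$, then also $\theta_r\to\Theta$ uniformly.
\end{corollary}

\begin{proof}
We argue along a sequence $r\to0$, and apply Theorem \ref{thm:main} with the Navier--Stokes solution $U^r$ that starts from $u_r(0)$. By Lemma \ref{lem:NS}, compactness and the uniqueness of $U$, the fields $U^r$ and $\nabla U^r$ converge to $U$ and $\nabla U$ locally uniformly in $\R^2\times(0,T]$. The bounds $|U^r|\le Ct^{-1/2}$ and $|\nabla U^r|\le Ct^{s/2-1}$ allow us to pass to the limit in the first two equations of \eqref{ode1}, whose solutions are unique.
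\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

The remainders in Theorem \ref{thm:main} are attained, up to $r^{-\varepsilon}$, by an eddy of the same size as the body.

\begin{proposition}\label{prop:sharp}
Let $S=B_1$, $\rho_S=1$ and $0\le s\le2$. There are $c,K>0$ and, for each small $r$, a smooth $u_0$ with the following property. For both choices $U_0=u_0$ and $U_0=0$, hypothesis \eqref{H} holds and
$$
\sup_{[0,T]}|h-X|\ge c\,r^{1+s}.
$$
The same is true, with other data, of the inequality $\sup_{[0,T]}|\theta-\Theta|\ge c\,r^s$.
\end{proposition}

When $U_0=0$ all the coefficients in \eqref{intro} vanish, so the exponents are optimal in the whole range. The choice $U_0=u_0$ shows that for $s\le1$ nothing is gained by starting the two systems from the same field.

\begin{proof}
We first take $r=1$ and $u_0=U_0=\delta v_0$ with $0<\delta\le1$, where $v_0\in C_c^\infty(\{|y|>1\})$ is divergence-free. Fix a unit vector $\xi$. Since $\operatorname{curl}(\Gamma\xi)\not\equiv0$ in $|y|>1$, we can choose $v_0$ so that $I=\int\Gamma\,v_0\cdot\xi\ne0$.

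Let $k=\Gamma(\max(|y|,1))$ and $\kappa=\int k\in(0,1)$. Then $(1-\Delta)k$ is a radial measure of mass $\kappa$ on the closed unit disc. We use the test function $\ee^{-\nu t}\OP(k\xi)(x-h)$ in \eqref{weak}. The energy inequality gives $\|u\|_2+|\dot h|\le C\delta$, and $\nabla\OP(k\xi)\in L^2\cap L^\infty$ by \eqref{radial}. Therefore
$$
\Big|\kappa\nu\int_0^\infty\ee^{-\nu t}\xi\cdot\dot h\,\ud t-\delta I\Big|\le C\delta^2.
$$
For the fluid alone, the energy equality and the maximum principle for the vorticity give $\|U\|_\infty\le C\delta$ for all times. By Duhamel's formula, $|\dot X-\delta(\ee^{\nu t\Delta}v_0)(0)|\le C\delta^2(1+t)$. Since $\nu\int_0^\infty\ee^{-\nu t}\ee^{\nu t\Delta}\,\ud t=(1-\Delta)^{-1}$, it follows that
$$
\Big|\nu\int_0^\infty\ee^{-\nu t}\xi\cdot\dot X\,\ud t-\delta I\Big|\le C\delta^2.
$$
We integrate by parts in time, and use $\kappa\ne1$ and $|h|+|X|\le C\delta t$. This gives $T_0,\delta_0,c>0$ such that
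$$
\sup_{[0,T_0]}|h|\ge c\delta,\qquad\sup_{[0,T_0]}|h-X|\ge c\delta\qquad\text{for }\delta\le\delta_0.
$$

Now take $\delta=\delta_0r^s$. The rescaled field $r^{-1}u(x/r,t/r^2)$ is the solution for a disc of radius $r$, whose centre is $rh(t/r^2)$. Its initial value is $\delta_0r^{s-1}v_0(x/r)$. This is bounded in $H^s$ and has norm at most $Cr^s$ in $L^2$. Its norm in $H^{-1}$ is at most $Cr^{1+s}$, because $v_0$ has a compactly supported stream function. The first claim follows.

For the second, take $v_0=f_0(|y|)y^\perp$, where $f_0\in C_c^\infty(1,\infty)$ is nonnegative and not zero. By uniqueness $u=f(|y|,t)y^\perp$, $U=\bar f(|y|,t)y^\perp$ and $h=X=0$. Moreover $f=\dot\theta$ in the disc and $\bar f(0,t)=\dot\Theta$. For test functions of the same form the nonlinear term vanishes, and the $L^2$ and Dirichlet products are $1/\pi$ times those of the radial profiles in $\R^4$. In particular $\bar f$ solves the heat equation in $\R^4$. Let $\Gamma$, $k$ and $\kappa\in(0,1)$ now be defined in $\R^4$. Testing with $\ee^{-\nu t}k\,y^\perp$ gives
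$$
\kappa\nu\int_0^\infty\ee^{-\nu t}\dot\theta\,\ud t=\delta\int_{\R^4}\Gamma f_0=\nu\int_0^\infty\ee^{-\nu t}\dot\Theta\,\ud t.
$$
We conclude as before, noting that angles are unchanged by the rescaling.
\end{proof}

\section{Conclusion}

We have found the order of the error made by a rigid tracer in a planar viscous flow, for every degree of regularity of the data between finite energy and $H^2$, together with all the terms that are larger than the optimal remainder. In a smooth flow the error has three sources. Asymmetry of the body contributes at order $r$, and a difference between its mass and that of the displaced fluid at order $r^2\log(1/r)$. The curvature of the flow and the body's own disturbance contribute at order $r^2$, and are present even for a disc with the density of the fluid.

The optimality proved here concerns the powers of $r$. We have not determined the best logarithmic factors in Theorem \ref{thm:main}, or whether the factor $r^{-\varepsilon}$ in part iii) can be replaced by a logarithm. Bounded domains and systems of several bodies are not treated.

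\section*{References}
{\footnotesize
\begin{description}

\item\textsc{Bahouri, H.; Chemin, J.-Y.; Danchin, R.} 2011, {\it Fourier analysis and nonlinear partial differential equations.} Springer, Heidelberg.

\item\textsc{Bravin, M.; Ne\v casov\'a, \v S.} 2022, {\it On the trajectory of a light small rigid body in an incompressible viscous fluid.} arXiv:2211.15610.

\item\textsc{Bretherton, F. P.} 1962, {\it The motion of rigid particles in a shear flow at low Reynolds number.} J. Fluid Mech. 14, 284--304.

\item\textsc{Chemin, J.-Y.; Gallagher, I.} 2006, {\it On the global wellposedness of the 3-D Navier--Stokes equations with large initial data.} Ann. Sci. \'Ecole Norm. Sup. 39, 679--698.

\item\textsc{Chemin, J.-Y.; Lerner, N.} 1995, {\it Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes.} J. Differential Equations 121, 314--328.

\item\textsc{Cumsille, P.; Takahashi, T.} 2008, {\it Wellposedness for the system modelling the motion of a rigid body of arbitrary form in an incompressible viscous fluid.} Czechoslovak Math. J. 58, 961--992.

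\item\textsc{Dashti, M.; Robinson, J. C.} 2009, {\it A simple proof of uniqueness of the particle trajectories for solutions of the Navier--Stokes equations.} Nonlinearity 22, 735--746.

\item\textsc{Dashti, M.; Robinson, J. C.} 2011, {\it The motion of a fluid-rigid disc system at the zero limit of the rigid disc radius.} Arch. Ration. Mech. Anal. 200, 285--312.

\item\textsc{Fax\'en, H.} 1922, {\it Der Widerstand gegen die Bewegung einer starren Kugel in einer z\"ahen Fl\"ussigkeit, die zwischen zwei parallelen ebenen W\"anden eingeschlossen ist.} Ann. Phys. 373, 89--119.

\item\textsc{Feireisl, E.; Roy, A.; Zarnescu, A.} 2023, {\it On the motion of a large number of small rigid bodies in a viscous incompressible fluid.} J. Math. Pures Appl. 175, 216--236.

\item\textsc{Giga, Y.; Sohr, H.} 1991, {\it Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains.} J. Funct. Anal. 102, 72--94.

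\item\textsc{He, J.; Iftimie, D.} 2019, {\it A small solid body with large density in a planar fluid is negligible.} J. Dynam. Differential Equations 31, 1671--1688.

\item\textsc{Iftimie, D.; Lopes Filho, M. C.; Nussenzveig Lopes, H. J.} 2006, {\it Two-dimensional incompressible viscous flow around a small obstacle.} Math. Ann. 336, 449--489.

\item\textsc{Jeffery, G. B.} 1922, {\it The motion of ellipsoidal particles immersed in a viscous fluid.} Proc. Roy. Soc. London Ser. A 102, 161--179.

\item\textsc{Junk, M.; Illner, R.} 2007, {\it A new derivation of Jeffery's equation.} J. Math. Fluid Mech. 9, 455--488.

\item\textsc{Lacave, C.; Takahashi, T.} 2017, {\it Small moving rigid body into a viscous incompressible fluid.} Arch. Ration. Mech. Anal. 223, 1307--1335.

\item\textsc{Luskin, M.; Rannacher, R.} 1982, {\it On the smoothing property of the Galerkin method for parabolic equations.} SIAM J. Numer. Anal. 19, 93--113.

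\item\textsc{Maxey, M. R.; Riley, J. J.} 1983, {\it Equation of motion for a small rigid sphere in a nonuniform flow.} Phys. Fluids 26, 883--889.

\item\textsc{Silvestre, A. L.; Takahashi, T.} 2014, {\it The motion of a fluid-rigid ball system at the zero limit of the rigid ball radius.} Arch. Ration. Mech. Anal. 211, 991--1012.

\item\textsc{Takahashi, T.; Tucsnak, M.} 2004, {\it Global strong solutions for the two-dimensional motion of an infinite cylinder in a viscous fluid.} J. Math. Fluid Mech. 6, 53--77.

\end{description}
}

\end{document}
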